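\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\FF}{\mathcal F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\res}[2]{\langle #1\rangle_{#2}}
\newcommand{\w}[1]{\mathtt{#1}}

\title[Finite monodromy for polynomials of Belyi type]{A short classification of the exponential sums of Belyi type with finite monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Garc\'ia-Cort\'es and Rojas-Le\'on listing the polynomials $f(x)=(x-\alpha)^A(x-\beta)^B$ over a finite field for which the family of sums $(s,t)\mapsto\sum_x\psi(sf(x)+tx)$ has finite monodromy. Like the original proof, it starts from the Katz--Tiep theorem on monomials. The rest follows from a one-variable inequality on base $p$ digits and can be checked by hand.
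\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and a finite extension $k$ of $\Fp$. For a finite field $K$ of characteristic $p$ and $g\in K[x]$, put
$$
\psi_K(z)=\exp\bigl(2\pi i\,\mathrm{Tr}_{K/\Fp}(z)/p\bigr),\qquad S_K(g)=\sum_{x\in K}\psi_K(g(x)).
$$
Suppose that $f\in k[x]$ involves a non-constant monomial whose exponent is not a power of $p$. The Fourier transform then gives a lisse $\ell$-adic sheaf $\FF_f$ on $U_f\times\mathbb A^1$, with $U_f\subseteq\mathbb G_m$ open and dense, whose trace function is $(s,t)\mapsto-|K|^{-1/2}S_K(sf+tx)$. It is geometrically irreducible and pure of weight $0$. For the other $f$ one sets $\FF_f=0$.

The problem is to decide when the monodromy of $\FF_f$ is finite. For monomials, families of examples go back to Kubert (see \cite{K18}), and the complete answer is \cite[Theorem 10.2.6]{KT}:

\begin{thm}[Katz, Tiep]\label{KT}
Let $d\geq3$ be prime to $p$. The sheaf on $\mathbb A^1$ with trace function $t\mapsto -S_K(x^d+tx)$ has finite geometric monodromy exactly when $d$ is one of
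$$
Q+1,\qquad \frac{Q+1}{2}\ \ (p>2),\qquad \frac{Q^{2n+1}+1}{Q+1}\ \ (n\geq1),\qquad 7\ \ (p=5),
$$
where $Q>1$ is a power of $p$.
\end{thm}

Following \cite{GR24}, we call $p^jd$ an \emph{FM-exponent} if $d$ is $1$, $2$ or a number on this list. We allow any $j\in\ZZ$.

Write $[n]$ for the sum of the base $p$ digits of $n$, and $\res nR$ for the representative of $n$ modulo $p^R-1$ in $\{1,\dots,p^R-1\}$. By \cite[Theorem 1]{RL19}, the monodromy in Theorem \ref{KT} is finite if and only if
\begin{equation}\label{mono}
[\res{dm}R]\leq[m]+\tfrac12R(p-1)\qquad\text{for all }R\geq1,\ 1\leq m\leq p^R-2.
\end{equation}
Criteria of this kind come from Stickelberger's theorem, which we use in the following form. Fix a $p$-adic valuation on $\overline{\mathbb Q}$ with $\ord p=1$, and let $\omega$ be the Teichm\"uller character of $K$, with $\omega(0)=0$. For $1\leq m\leq|K|-2$, the Gauss sum $G_m=\sum_{z\in K^\times}\omega(z)^{-m}\psi_K(z)$ has $\ord G_m=[m]/(p-1)$.

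Garc\'ia-Cort\'es and Rojas-Le\'on \cite{GR24} treated two further classes of polynomials. Binomials reduce to another theorem of Katz and Tiep by a change of variables. Their main result is the classification for $f$ \emph{of Belyi type}, $f(x)=(x-\alpha)^A(x-\beta)^B$ with $\alpha\neq\beta$. They show that $A$, $B$ and $A+B$ must be FM-exponents and find all such pairs by a long case analysis, which produces a list of 37 items. They then decide each item separately, using a two-variable criterion, computer evaluations of Kubert's $V$ function, and \cite[Theorem 11.2.3]{KT}.

In this article we reprove their classification (Theorem \ref{main}) without the intermediate list. We keep their observation on $A$, $B$ and $A+B$, but derive it from a strengthening of \eqref{mono} that is symmetric in $A$ and $B$ (Theorem \ref{criterion}). The point is that every FM-exponent with digit sum at least $3$ gives \emph{equality} in \eqref{mono} for $m=1$ and a suitable $R$. If $A$ is such an exponent, the stronger inequality leaves almost no room for the digits of $B$. If $A$ and $B$ both have digit sum at most $2$, there is little to enumerate. We also prove finiteness for the listed pairs directly, so Theorem \ref{KT} is the only classification result used.

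\section{Divisibility of two-parameter exponential sums}

Call $S_K(g)$ \emph{divisible} if $S_K(g)/\sqrt{|K|}$ is an algebraic integer. As $\ZZ[\zeta_p]$ has a single prime above $p$, this means that $\ord S_K(g)\geq R/2$, where $|K|=p^R$.

For a geometrically irreducible lisse sheaf, pure of weight $0$ and with determinant of finite order, the following are equivalent: the geometric monodromy is finite; the arithmetic monodromy is finite; all Frobenius traces are algebraic integers (\cite[Theorem 8.14.4]{K90}, \cite[Proposition 2.1]{KRLT20}). The condition on the determinant holds for $\FF_f$, since an element of $\ZZ[\zeta_p]$ with all complex absolute values equal to $p^{j/2}$ is $p^{j/2}$ times a root of unity. Thus $\FF_f$ has finite monodromy if and only if $S_K(sf+tx)$ is divisible for all $K\supseteq k$, $s\in U_f(K)$ and $t\in K$. (When $\FF_f=0$, all these sums are multiples of $|K|$.) The restriction on $s$ can be removed by averaging.

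\begin{lemma}\label{average}
If $\FF_f$ has finite monodromy and $K\supseteq k$ is large enough, then $S_K(sf+tx)$ is divisible for all $s,t\in K$.
\end{lemma}

\begin{proof}
Let $Z=\mathbb A^1\setminus U_f$ have $c$ geometric points, and suppose that $|K|\geq p^{2c}$. Let $W$ be an $\Fp$-linear complement in $K$ to the span of $Z(K)$, so that $|W|\geq\sqrt{|K|}$. For $s\in Z(K)$, the sum
$$
\sum_{w\in W}S_K((s+w)f+tx)=\sum_{x\in K}\psi_K(sf(x)+tx)\sum_{w\in W}\psi_K(wf(x))
$$
is a multiple of $|W|$. The terms on the left with $w\neq0$ are divisible, because $s+w\in U_f(K)$. Hence so is the term with $w=0$.
\end{proof}

To prove finiteness we use the Gauss sum expansion of \cite{Ax64,MSCK04}, together with the sequence of carries that appears in Blache's work on the $p$-density \cite{B12}.

\begin{lemma}\label{potential}
Let $E$ be a finite set of positive integers. Suppose that some $\phi:\ZZ_{>0}\to\ZZ$ satisfies
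\begin{equation}\label{phi}
\phi(i+e)\leq\phi(i)+2,\qquad \phi(pi)\geq\phi(i)+p-1\qquad(i\geq1,\ e\in E).
\end{equation}
Then $S_K(g)$ is divisible whenever all exponents of $g$ have the form $p^je$ with $j\geq0$ and $e\in E$. Such a $\phi$ exists in the following cases:
\begin{enumerate}
\item[(a)] there is an integer $D\geq1$ with $[De]\leq2$ for all $e\in E$;
\item[(b)] $p=2$, $E=\{1,3,13\}$; $p=3$, $E=\{1,4,5\}$ or $\{1,2,4,7\}$; $p=5$, $E=\{1,2,3\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\psi_K(z^p)=\psi_K(z)$, we may assume that $g=\sum_{e\in E}\lambda_ex^e$. Let $q=|K|=p^R$. By Fourier inversion, $\psi_K(z)=\sum_{m=0}^{q-1}c_m\omega(z^m)$ for $z\in K$, where $0^0=1$, $c_0=1$, $c_{q-1}=-q/(q-1)$, and $c_m=G_m/(q-1)$ otherwise. In every case $\ord c_m=[m]/(p-1)$. We get
$$
S_K(g)=\sum_{(m_e)}\ \prod_{e\in E}c_{m_e}\omega(\lambda_e^{m_e})\sum_{x\in K}\omega\bigl(x^{\sum em_e}\bigr).
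$$
The term with all $m_e=0$ is $q$. Any other non-zero term has $\sum em_e=N(q-1)$ with $N\geq1$. Let $m_{e,i}$ be the digits of $m_e$, and define $N_0=N$ and $pN_{i+1}=N_i+\sum_eem_{e,i}$. Since $N+\sum em_e=Nq$, the numbers $N_0,\dots,N_R$ are positive integers and $N_R=N$. By \eqref{phi},
$$
\phi(N_{i+1})+p-1\leq\phi(pN_{i+1})\leq\phi(N_i)+2\sum_em_{e,i}.
$$
Summing over $0\leq i<R$ gives $\sum[m_e]\geq R(p-1)/2$, so the term has valuation at least $R/2$.

In case (a) take $\phi(i)=[Di-1]$. In case (b) let $d=\max E$, take the values below, and extend them by $\phi(i+d)=\phi(i)+2$. It is then enough to check \eqref{phi} for $i\leq d$, which is done by inspection.
$$
\begin{array}{c|l|l}
p&E&\phi(1),\dots,\phi(d)\\ \hline
2&1,3,13&1,2,3,3,2,4,2,4,3,3,4,5,4\\
3&1,4,5&0,0,2,2,2\\
3&1,2,4,7&0,2,2,2,2,4,2\\
5&1,2,3&0,2,2
\end{array}
$$
\end{proof}

\section{A digit criterion for $f$ of Belyi type}

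Let $f(x)=(x-\alpha)^A(x-\beta)^B$. After extending $k$ we may substitute $\alpha+(\beta-\alpha)x$ for $x$, which rescales $s$ and $t$ and multiplies the sums by roots of unity. So from now on $f(x)=x^A(x-1)^B$.

\begin{thm}\label{criterion}
Suppose that $\FF_f$ has finite monodromy. Let $R\geq1$ and $1\leq m\leq p^R-2$, and let $a_i$ and $b_i$ be the base $p$ digits of $a=\res{Am}R$ and $b=\res{Bm}R$. Then
\begin{equation}\label{star}
\sum_{i=0}^{R-1}\min(a_i+b_i,\,p-1)\leq[m]+\tfrac12R(p-1).
\end{equation}
\end{thm}

The proof uses the Mellin transform, as in \cite{KRLT20,GR24}, but needs the resulting Jacobi sum only modulo $p$. The inequality is a relative of the degree bounds for functions with a highly divisible Walsh transform \cite{CV02,H04}.

\begin{proof}
Let $\Delta$ be the left side of \eqref{star} minus the right side. Replacing $(R,m)$ by $(NR,\,m\frac{p^{NR}-1}{p^R-1})$ repeats the digits of $m$, $a$ and $b$ exactly $N$ times, and so multiplies $\Delta$ by $N$. It is therefore enough to prove $\Delta\leq p-1$ when $q=p^R>2$ and Lemma \ref{average} applies to $K=\mathbb F_q$.

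Let $n$ be the integer with digits $p-1-\min(a_i+b_i,p-1)$, so that $0\leq n\leq q-2$. Put $T=\sum_{x\in K}\omega(f(x)^mx^n)$. Then
\begin{align*}
G_mG_nT&=\sum_{s,t\in K^\times}\omega(s)^{-m}\omega(t)^{-n}S_K(sf+tx)&&\text{if }n>0,\\
G_mT&=\sum_{s\in K^\times}\omega(s)^{-m}S_K(sf)&&\text{if }n=0.
\end{align*}
Hence $[m]+[n]+(p-1)\ord T\geq R(p-1)/2$, that is, $\Delta\leq(p-1)\ord T$.

If $a=b=q-1$, then $T=q-2$ has valuation at most $1$. Otherwise, let $j=q-1-a-n$, whose digits are $\min(b_i,p-1-a_i)$. The reduction of $T$ is
$$
\sum_{x\in K}x^{a+n}(x-1)^b=\sum_{l=0}^b(-1)^{b-l}\binom bl\sum_{x\in K}x^{q-1-j+l}.
$$
The exponents on the right are positive. They are smaller than $2(q-1)$, since $j=0$ and $b=q-1$ would force $a=q-1$. So only $l=j$ contributes, and $\binom bj$ is prime to $p$ by Lucas' theorem. Thus $\ord T=0$.
\end{proof}

It is convenient to let $A$ and $B$ be positive elements of $\ZZ[1/p]$. The coefficient of $p^i$ in a base $p$ expansion is the digit at \emph{position} $i\in\ZZ$, and the \emph{support} is the set of positions of the non-zero digits. We call $(A,B)$ \emph{admissible} if \eqref{star} holds for all $R$ and $m$. This property is preserved by exchanging $A$ and $B$. It is also preserved by multiplying both by $p^{\pm1}$, which rotates the digits of $a$ and $b$.

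\begin{cor}\label{tight}
Let $(A,B)$ be admissible.
\begin{enumerate}
\item[(a)] $A$, $B$ and $A+B$ are FM-exponents.
\item[(b)] Call $(R,m)$ \emph{tight} if $[\res{Am}R]>[m]+\frac12R(p-1)-1$. In that case $\res{Bm}R$ is supported on the positions where $\res{Am}R$ has the digit $p-1$.
\end{enumerate}
\end{cor}

\begin{proof}
The left side of \eqref{star} is at least $[a]$ and at least $[b]$. It is also at least $\sum_i[a_i+b_i]\geq[\res{a+b}R]$. So \eqref{mono} holds for $A$, $B$ and $A+B$, and (a) follows from Theorem \ref{KT}. If $b_i>0$ and $a_i<p-1$ for some $i$, the left side is at least $[a]+1$. This gives (b).
\end{proof}

\begin{lemma}\label{excluded}
The pairs in the following table are not admissible.
$$
\begin{array}{c|l|c|c}
p&(A,B)&R&m\\ \hline
2&(3,1+2^v),\ v\in\ZZ,\ |v|\geq4&2|v|&2^{|v|}-3\\
2&(3,5),(3,6),(3,40),(5,6),(5,17),(5,52),&3&1\\
 &\quad(10,33),(17,40),(24,33)&&\\
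2&(1,10),(2,9),(3,10),(4,9),(5,8),(9,17),(9,48)&5&3\\
2&(9,24)&5&5\\
2&(9,34)&6&3\\
2&(5,12)&7&19\\ \hline
3&(2,1+3^v),\ v\in\ZZ,\ |v|\geq2&2|v|&3^{|v|}-2\\
3&(2,5),(2,12),(4,10)&3&4\\
3&(4,6)&4&11\\ \hline
5&(1,6),(2,5)&2&7\\ \hline
7&(2,2)&1&2
\end{array}
$$
\end{lemma}

\begin{proof}
In each row $[m]<R(p-1)/2$ and $a_i+b_i\geq p-1$ for all $i$, which contradicts \eqref{star}. For the individual pairs this is read off from the residues. For instance, $(5,12)$ gives $a=95=\w{1011111}$ and $b=101=\w{1100101}$.

For the two families let $c=|v|$. Then $b=(1+p^c)m$ consists of two copies of the $c$ digits of $m$. If $p=2$, its only zeros are at positions $1$ and $c+1$, where $a=2^{c+1}+(2^c-9)$ has ones. If $p=3$, its digits are $2$ except for ones at positions $0$ and $c$, where $a=3^c+(3^c-4)$ has non-zero digits.
\end{proof}

Most of the numerical values of $m/(p^R-1)$ in the table also occur in the counterexamples of \cite{GR24}. The multiplier $Q^2+Q-1$ used below generalizes the values $11/80$ and $19/255$ found there.

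\section{Classification of the pairs with finite monodromy}

The \emph{word} of a positive element of $\ZZ[1/p]$ is its string of digits, from the highest non-zero digit down to the lowest one. In a word, exponents denote repetition, and a \emph{run} is a maximal string of equal digits. An FM-exponent $d$ is \emph{light} if $[d]\leq2$, and \emph{heavy} otherwise. Put $\w h=(p-1)/2$ and $\w z=p-1$. Up to powers of $p$, the heavy FM-exponents and their words are:
\begin{itemize}
\item type H: $(p^r+1)/2$, with $p$ odd and $p^r\geq5$; the word is $\w h^{r-1}(\w h+1)$;
\item type U of \emph{width} $b$: $1+(Q-1)(Q+Q^3+\dots+Q^{2n-1})$, with $Q=p^b$ and $(Q,n)\neq(2,1)$; the word is $(\w z^b\w0^b)^{n-1}\w z^b\w0^{b-1}\w1$, of length $r=2nb$;
\item $7$, for $p=5$; the word is $\w{12}$.
\end{itemize}
In types H and U the digit sum is $1+r(p-1)/2$. For $p=2$ only type U occurs, and we note the following facts about a heavy binary word of width $c$.
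\begin{enumerate}
\item[(W1)] If $c\geq2$ it begins with $\w{11}$ and ends with $\w{01}$. If $c=1$ it is $\w{10}\cdots\w{1011}$. In particular, it cannot both end with $\w{11}$ and contain $\w{00}$.
\item[(W2)] Its final $\w1$ lies exactly $c$ positions below the preceding $\w1$. Once the final $\w1$ is deleted, all runs of ones have length $c$.
\end{enumerate}

\begin{prop}\label{heavy}
Let $(A,B)$ be admissible, where $A$ is a heavy integer prime to $p$ with $r$ digits. Assume that $B$ is light or has a word of length at most $r$. Then either $p=2$ and $B=A$, or
$$
A=\frac{p^a+1}{D},\qquad B\in\{1,\ p^a,\ p^a+1\},\qquad (p,D)=(2,3)\text{ or }(3,2).
$$
\end{prop}

\begin{proof}
Put $C=A+B$, which is an FM-exponent. By the assumption on $B$, for $R\geq r$ the residue $\res BR$ is obtained by moving each digit of $B$ from position $i$ to position $i\bmod R$ \emph{without carries}. The only exception is $p=2$ and $B=2^u+2^v$ with $u\equiv v\pmod R$.

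If $p=5$ and $A=7$, then $(R,m)=(1,1)$ is tight and $\res A1=3$. Corollary \ref{tight} gives $\res B1=0$, which is absurd.

Let $A$ be of type H. Then $(r,1)$ is tight, so $A$ has a digit $p-1$. Hence $p=3$, $r\geq2$ and $\res Br\in\{1,2\}$. So $B$ is light and supported on multiples of $r$. The value $B=1$ is allowed. If $B=2$, then $C$ has the word $\w1^{r-2}\w{21}$, so $r=2$ and $A=5$, against Lemma \ref{excluded}. Otherwise the digits of $C$ at positions $r-1,\dots,0$ are $\w1^{r-1}\w2$ or $\w1^{r-2}\w{20}$, and $C$ has a further non-zero digit, so it is heavy. Either its word contains $\w{12}$, or $C=6+3^v$ with $v\neq0$; in neither case is it of type U. So its word is $\w1\cdots\w{12}$, which forces $B=3^r$ or $3^r+1$.

From now on $A$ is of type U, with $Q$, $b$, $n$ as above. Call $[0,r)$ the \emph{window}, and call $[jb,(j+1)b)$ an even or odd \emph{block} according to the parity of $j\in\ZZ$. Let $P$ be the set of positions where $A$ has the digit $p-1$. It consists of the odd blocks in the window, together with $0$ if $p=2$. The pair $(r,1)$ is tight, and so is $(r+1,1)$ if $p=2$. A third tight pair is $(r+2b,m)$ with $m=Q^2+Q-1$. Indeed,
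$$
Am=p^{r+2b}-1-Y,\qquad Y=A-Q-1,\qquad [m]+[Y]=(n+1)b(p-1).
$$
The support $P'$ of $Y$ is $P$ for odd $p$, and $P\setminus\{0,b\}$ for $p=2$. By Corollary \ref{tight}:
\begin{enumerate}
\item[(T1)] $\res Br$ is supported on $P$;
\item[(T2)] if $p=2$, then $\res B{r+1}$ is supported on $P$;
\item[(T3)] the digits of $\res{Bm}{r+2b}$ vanish on $P'$.
\end{enumerate}
For $p=2$ we will also need the digits of $A+1$. For $b=1$, $b=2$ and $b\geq3$ they are, respectively,
\begin{equation}\label{plusone}
(\w{10})^{n-2}\w{1100},\qquad(\w{1100})^{n-1}\w{1110},\qquad(\w1^b\w0^b)^{n-1}\w1^b\w0^{b-2}\w{10}.
\end{equation}
We distinguish cases according to how the support $\Sigma$ of $B$ meets the window.

\medskip\noindent\textbf{Case 1: $\Sigma$ lies inside the window.}
By (T1), $\Sigma\subseteq P$. So $B\leq A$ and $\res{Bm}{r+2b}=Bm$. As $m$ is prime to $p$, the lowest non-zero digits of $B$ and $Bm$ are at the same position. For odd $p$ this contradicts (T3).

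Let $p=2$. Exactly one $B^*\in\{0,1,A-1,A\}$ agrees with $B$ at positions $0$ and $b$. The digits of $B^*m$ vanish on $P'$, because $m$ is supported on even blocks, where all digits of $Am$ are ones. If $B\neq B^*$, the lowest position at which they differ lies in $P'$, and $Bm$ and $B^*m$ differ there too, against (T3). So $B\in\{1,A-1,A\}$. If $B=A-1$, then $C$ has the word $(\w1^b\w0^b)^n\w1$, against (W2). If $B=1$, then $b=1$, since the other two strings in \eqref{plusone} are not FM-exponents. Thus $B=A$, or $B=1$ and $A=(2^{r+1}+1)/3$.

\medskip\noindent\textbf{Case 2: $\Sigma$ is disjoint from the window.}
The word of $C$ contains that of $A$, so $C$ is of type U. The word of $A$ ends with $\w z^b\w0^{b-1}\w1$ if $Q>2$, and with $\w{1011}$ if $Q=2$. This string occurs in a word of type U only if the width is $b$, and then only at the end. Hence, for some $j\geq1$,
$$
B=C-A=Q^{2n+1}(Q-1)(1+Q^2+\dots+Q^{2j-2}).
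$$
Its word $(\w z^b\w0^b)^{j-1}\w z^b$ is not among the heavy words, so $[B]=jb(p-1)\leq2$. There are four possibilities. The first, $Q=2$ and $B=2^{r+1}$, is allowed. If $Q=2$ and $B=5\cdot2^{r+1}$, or $Q=4$ and $B=6\cdot2^{r+1}$, then $\res B{r+1}$ is $5$ or $6$ respectively, against (T2). If $Q=3$ and $B=2\cdot3^{r+1}$, then $\res{11B}{r+2}=3^{r+1}+7$ has the digit $2$ at position $1$, against (T3).

\medskip
In the remaining cases $\Sigma$ has elements both inside and outside the window.

\medskip\noindent\textbf{Case 3: $p$ is odd.}
By (T1), $\Sigma$ lies in odd blocks. In the addition $A+B$, each odd block of the window that meets $\Sigma$ sends a carry into the next block, where $A$ and $B$ both vanish. So $C$ has a digit $1$ at position $0$, a digit $1$ at a higher position, and a third non-zero digit in an odd block outside the window. This forces $p=3$ and the word $\w1\cdots\w{12}$. Its final $\w2$ is at a negative position, so it also ends the word of $B$. For $p=3$, an FM-exponent whose word ends with $\w2$ has no zeros in its word. But the word of $B$ has a zero at position $0$, a contradiction.

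\medskip\noindent\textbf{Case 4: $p=2$ and $B$ is heavy.}
Here $\Sigma\subset(-r,2r)$, and by (T1) and (T2) each $i\in\Sigma$ reduces into $P$ modulo both $r$ and $r+1$. In particular $-1,r\notin\Sigma$, and $\Sigma\setminus\{0\}$ lies in odd blocks.

If $b=1$, the only consecutive elements of $P$ are $0$ and $1$. So the only element of $\Sigma$ outside the window is $r+1$. The word of $B$ contains $\w{11}$ by (W1), hence $0\in\Sigma$. It then has length $r+2$, which is too long.

Let $b\geq2$. The runs of ones in $B$ have length at most $b$, so $B$ has width at most $b$, and its word does not contain $b+1$ consecutive zeros. Now $\Sigma$ avoids $r,\dots,r+b$, the last of these because $b-1\notin P$. So $\Sigma$ has no element above the window, and must have a negative one. It also avoids $-1$ and $1,\dots,b-1$, so $0\in\Sigma$. This is an isolated $\w1$ that is not final, so $B$ has width $1$ and ends with $\w{11}$ at negative positions. Then $C$ ends with $\w{11}$ and has zeros at positions $0$ and $-1$, against (W1).

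\medskip\noindent\textbf{Case 5: $p=2$ and $B=2^u+2^v$, with only $u$ in the window.}
By (T2), $v\neq-1,r$. The number $I=A+2^u<2^{r+1}$ is not a power of $2$, since $2^r-A$ is odd and greater than $1$. So $C=I+2^v$ is heavy, say of width $c$, and $2^v$ supplies its first or its final $\w1$. By (W1) and (W2), either $v\in\{r+1,r+2\}$, or $0>v\geq-c\geq-r-1$. Thus $0<|u-v|\leq2r<r(r+1)$, so one of (T1) and (T2) involves no carry, and $u\in P$.

Suppose that $u>0$. If $b=1$ and $u\geq3$, then $I$ ends with $\w{011}$ and has zeros at positions $u$ and $u-1$. Otherwise $I$ ends with $\w{01}$. If $v<0$, then (W2) and $v\neq-1$ leave only $b=1$ and $v=-2$. As $u$ is odd and $r-2\notin P$, this contradicts (T1). If $v>r$, then $2^u+2$ is supported on $P$ by (T1) or (T2), so $b=1$ and $u\geq3$. Then $C$ ends with $\w{11}$ and contains $\w{00}$, against (W1).

So $u=0$, and $I$ is given by \eqref{plusone}. For $b\geq3$, no heavy word contains $\w1^b\w0^{b-2}\w1$. For $b=2$, (W1) gives $v<0$, and (W2) gives $c=3$, $n=1$ and $v=-2$. Then $(4A,4B)=(52,5)$, against Lemma \ref{excluded}. For $b=1$, (W2) rules out $v<0$, and (W1) gives $c=1$ and $v=r+1$. So $B=2^{r+1}+1$, which is allowed.
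\end{proof}

We can now prove the classification. The fourteen items of the final theorem of \cite{GR24} are grouped here into four: (1) is their item 1, (2) covers their items 3, 5--9 and 11--13, (3) is their item 4, and (4) covers their items 2, 10 and 14. The pair $(1,1)$, which recurs in their list, falls under (1).

\begin{thm}[Garc\'ia-Cort\'es, Rojas-Le\'on]\label{main}
Let $A,B$ be positive integers, not both divisible by $p$, and let $f(x)=(x-\alpha)^A(x-\beta)^B$ with $\alpha\neq\beta$. The monodromy of $\FF_f$ is finite if and only if $(A,B)$ or $(B,A)$ is one of:
\begin{enumerate}
\item $(1,p^a)$, with $a\geq0$;
\item $(d,1)$, $(d,p^a)$ or $(d,p^a+1)$, where $(p,D)$ is $(2,1)$, $(2,3)$ or $(3,2)$, $a\geq1$, and $d=(p^a+1)/D$ is an integer;
\item $(d,d)$, where $p=2$ and $d=(2^a+1)/(2^b+1)$, with $b\geq1$ and $a$ a positive odd multiple of $b$;
\item $(1,12)$ for $p=2$; $(1,4)$, $(1,6)$, $(2,2)$ or $(3,4)$ for $p=3$; $(1,2)$ for $p=5$.
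\end{enumerate}
\end{thm}

\begin{proof}
Suppose that the monodromy is finite, so that $(A,B)$ is admissible by Theorem \ref{criterion}. If $A$ or $B$ is heavy, we exchange and rescale them so that Proposition \ref{heavy} applies, and obtain a pair in (2) or (3). If $[A]=[B]=1$ we are in (1). So let both be light, with $[A]+[B]\geq3$.

\medskip\noindent\textbf{The addition $A+B$ has no carry.}
Then $A+B$ is an FM-exponent prime to $p$ with digit sum $3$ or $4$. These numbers, and the ways of sharing their digits between two light summands, are:
$$
\begin{array}{c|l}
p=2&11=1+10=2+9=\mathbf{3+8},\qquad 13=\mathbf{1+12}=4+9=5+8,\\
&43=3+40=9+34=10+33,\qquad 57=9+48=17+40=24+33\\ \hline
p=3&5=\mathbf{1+4}=\mathbf{2+3},\qquad 7=\mathbf{1+6}=\mathbf{3+4},\qquad 14=2+12=4+10\\ \hline
p=5&3=\mathbf{1+2},\qquad 7=1+6=2+5\\ \hline
p=7&4=2+2
\end{array}
$$
The pairs in bold are in (2) or (4), and Lemma \ref{excluded} excludes the others.

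\medskip\noindent\textbf{The addition has a carry.}
Then $p\leq3$. Rescale so that the digits at position $0$ add up to at least $p$.

If $p=3$, the pair is $(2,1)$ or $(2,1+3^v)$ with $v\in\ZZ$, up to order. The pairs $(2,1)$, $(2,2)$ and $(2,4)$ are listed. Lemma \ref{excluded} excludes $|v|\geq2$, and also $v=-1$, which rescales to $(6,4)$.

If $p=2$, we may take $A=1+2^u$ and $B=1$ or $1+2^v$, with $u,v\in\ZZ\setminus\{0\}$. The cases $B=1$ and $u=v$ rescale to (2) with $D=1$. Otherwise, suppose first that one exponent is $1$, say $u=1$. Then $v=3$ gives $(3,9)$, which is in (2). Lemma \ref{excluded} excludes $|v|\geq4$, and also $v=2,-1,-2,-3$, which give $(3,5)$, $(6,3)$, $(12,5)$ and $(24,9)$. If neither exponent is $1$, then $A+B=2+2^u+2^v$ has the word $\w{1011}$ or $\w{1101}$. So $\{u,v\}$ is $\{2,4\}$, $\{-2,-1\}$, $\{3,4\}$ or $\{-1,2\}$. These give $(5,17)$, $(5,6)$, $(9,17)$ and $(3,10)$, all excluded by Lemma \ref{excluded}.

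\medskip\noindent\textbf{The listed pairs have finite monodromy.}
We show that every $S_K(sf+tx)$ is divisible. In (1), take $f=x^{p^a}(x-1)$ and apply Lemma \ref{potential}(a) with $D=1$. In (2), the exponents of $sx^d(x-1)^B+tx$ lie in $\{1,d,d+1,d+p^a,d+p^a+1\}$. Multiplied by $D$, these become
$$
D,\qquad p^a+1,\qquad p^a+(D+1),\qquad (D+1)p^a+1,\qquad (D+1)(p^a+1).
$$
Since $[D]\leq2$ and $D+1$ is a power of $p$, Lemma \ref{potential}(a) applies again. In (4), we can take for $f$ the polynomials $x^{13}-x^{12}$, $x^5-x^4$, $x^7-x^6$, $x^4+x^3+x^2$, $x^7-x^4$ and $x^3-x^2$ respectively, and Lemma \ref{potential}(b) applies.

In (3) we have $f=(x^2+x)^d$, and we reduce to a monomial as in \cite{GR24}. If $\psi_K(t)=-1$, the substitution $x\mapsto x+1$ shows that the sum vanishes. Otherwise the character $x\mapsto\psi_K(tx)$ is trivial on $\mathbb F_2$, so it equals $x\mapsto\psi_K(u(x^2+x))$ for some $u\in K$. As $x^2+x=y$ has $1+\psi_K(y)$ solutions in $K$,
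$$
S_K(sf+tx)=S_K(sx^d+ux)+S_K(sx^d+(u+1)x).
$$
Both terms are divisible by Lemma \ref{potential}(a) with $D=2^b+1$.
\end{proof}

\end{document}
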